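# A short proof that estimating matching size needs nearly quadratically many pair queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azarmehr, Behnezhad, Roghani and Rubinstein proved that for every $\delta>0$ there is $\varepsilon>0$ such that estimating the maximum matching size within $\varepsilon n$ requires $\Omega(n^{2-\delta})$ adjacency matrix queries. We give a short, self-contained proof with a different hard instance. The instance is built by repeatedly masking a graph with random vertex bits. Each mask can be simulated exactly while forwarding only a polynomially small fraction of the queries to the graph beneath it. After constantly many masks, with high probability no query gets through.

## 1. Introduction

A *pair query*, or adjacency matrix query, asks whether two given vertices are adjacent. Let $\mu(G)$ be the size of a maximum matching in $G$.

**Theorem 1** ([ABRR25]). *For every $\delta>0$ there is $\varepsilon>0$ such that the following holds for all large $n$. Any adaptive randomized algorithm that estimates $\mu(G)$ within $\varepsilon n$, with probability at least $2/3$ on every $n$-vertex graph $G$, must make more than $n^{2-\delta}$ pair queries in the worst case.*

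**Previous work.** Bhattacharya, Kiss and Saranurak [BKS23] showed that $n^{2-\Omega_\varepsilon(1)}$ pair queries suffice. For adjacency list queries, Behnezhad, Roghani and Rubinstein [BRR24] proved the analogue of Theorem 1, building on [BRR23a, BRR23b]. For pair queries only an $\Omega(n)$ bound was known before [ABRR25].

To my knowledge, the proof in [ABRR25] is the only previous proof of Theorem 1. It builds a recursive family of many-layered gadgets with exactly balanced degrees, realized as a multigraph. It then bounds the posterior probabilities of edge types, using several classes of exceptional vertices and a coupling of labelled trees.

**What is new.** We give a new construction and a new analysis. The construction iterates one formula, equation (1). The analysis is an exact simulation followed by a count of cycles. It needs no degree balancing, posterior estimates or coupling of labels. The only outside tools are the Chernoff and Markov inequalities.

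The proof occupies Sections 2–5. Section 6, which is not needed for Theorem 1, derives the bounds for earth mover's distance and adjacency lists. It also shows that other parameters give an $\varepsilon$ at least as large as the explicit one in [ABRR25].

**The idea.** Suppose a graph lies inside a sparse random host graph. Give each vertex a secret key bit, and flip the edge indicator of every host pair whose two keys differ. Also make some vertices *noisy*, meaning that all their host pairs get random values. The original graph survives on the vertices with key 0. We attach new vertices that match away all the others, so the matching size still reflects the original graph.

Queries that form a forest see only fair coins. To learn more, an algorithm must close a cycle or find one of the few pairs leading to the new vertices. Both events are rare. The noisy vertices ensure that each event exposes only $O(1)$ pairs of the original graph on average.

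**Borrowed ideas.** Using levels of decreasing degree, with the algorithm losing ground at each level, comes from [BRR24]. Our nested hosts play the role of the pseudo edges of [ABRR25]. The mask is Seidel switching restricted to the host. That such a mask is invisible on forests underlies the bipartiteness lower bound of Goldreich and Ron [GR02].

**Conventions.** We identify a graph with its edge set and with its indicator function on pairs. "Whp" means with probability $1-o(1)$. Implied constants may depend on $\delta$. The *cycle rank* $\nu(F)$ of a multigraph is the dimension of its cycle space over $\mathbb F_2$. Adding an edge raises $\nu$ by one if the edge closes a cycle, and otherwise leaves it unchanged.

## 2. The hard instance

We may assume $\delta\le 1$. Put $\sigma=\delta/3$, choose an integer $K$ with $\sigma(\frac12+\frac13+\dots+\frac1K)\ge1$, and set
$$d_i=n^{\sigma/i}\quad(1\le i\le K),\qquad \varepsilon=6^{-K}.$$
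Lemmas 1–4 use only that $d_i=n^{\sigma_i}$ for constants $1>\sigma_1>\dots>\sigma_K>0$.

Let $V_1=[n]$. For $i<K$, split $V_i$ into two fixed halves $P_i$ and $V_{i+1}$, whose sizes differ by at most one. Give every pair of vertices an independent *weight*, uniform in $[0,n]$. A pair is *light* if its weight is at most $\ln n$. Define:

- $H_i$: the pairs inside $V_i$ of weight at most $d_i$;
- $M_i$: the light pairs between $P_i$ and $V_{i+1}$;
- $A_i=H_{i+1}\cup M_i$, which is a subset of $H_i$.

There are two cases. In case YES, $G_K$ consists of the light pairs inside $V_K$. In case NO, $G_K$ is empty.

For $i=K-1,\dots,1$ we build a graph $G_i$ on $V_i$. Each $v\in V_{i+1}$ gets an independent uniform *key* $z_i(v)\in\{0,1,*\}$, and each $v\in P_i$ gets the key $z_i(v)=0$. Vertices with key $*$ are *noisy* at level $i$. Set
$$
G_i(uv)=\begin{cases}
0 & \text{if } uv\notin A_i,\\
\text{an independent fair bit} & \text{if } uv\in A_i \text{ and } u \text{ or } v \text{ is noisy},\\
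G_{i+1}(uv)\oplus z_i(u)\oplus z_i(v) & \text{otherwise.}
\end{cases}\tag{1}
$$
Here $G_{i+1}$ is $0$ on $M_i$. Note that $G_i\subseteq H_i$ for every $i$. The input to the algorithm is $G_1$.

**Lemma 1.** *There is a constant $c$ such that whp, in case NO, $G_1$ has a vertex cover of size $cn+o(n)$, and in case YES, $G_1$ has a matching of size $(c+3\varepsilon)n-o(n)$.*

*Proof.* Let $L_1=V_1$. For $i<K$, partition $L_i$ into
$$X_i=L_i\cap P_i,\qquad C_i=\{v\in L_i\cap V_{i+1}: z_i(v)\ne0\},\qquad L_{i+1}=\{v\in L_i\cap V_{i+1}: z_i(v)=0\}.$$
Whp these parts contain fractions $\frac12+o(1)$, $\frac13+o(1)$ and $\frac16+o(1)$ of $L_i$. Hence $|X_i|\ge|C_i|$ and $|L_K|=6\varepsilon n+o(n)$. Also $C=\bigcup_i C_i$ has size $cn+o(n)$, where $c=\frac13\sum_{i<K}6^{1-i}$.

By (1), $G_i$ and $G_{i+1}$ agree inside $L_{i+1}$. So $G_1$ and $G_i$ agree inside $L_i$. It follows, again by (1), that $G_1$ has no edge from $X_i$ to $X_i\cup L_{i+1}$. Thus every edge that avoids $C$ lies inside $L_K$. In case NO there is no such edge, so $C$ is a vertex cover.

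In case YES, condition on all keys. The pairs between $C_i$ and $X_i$, and the pairs inside $L_K$, are edges independently, each with probability at least $(\ln n)/(2n)$. Let $s=\lceil n/(\ln n)^{1/3}\rceil$. Since $4^n\exp(-s^2\ln n/(2n))=o(1)$, a union bound shows that whp an edge joins

- every $s$-subset of $C_i$ to every $s$-subset of $X_i$, and
- every two disjoint $s$-subsets of $L_K$.

A maximal matching between $C_i$ and $X_i$ then misses fewer than $s$ vertices of $C_i$. A maximal matching inside $L_K$ misses fewer than $2s$ vertices of $L_K$. Together these form a matching of size at least $|C|+|L_K|/2-Ks$. ∎

## 3. Answering queries lazily

We define oracles $S_1,\dots,S_K$, where $S_i$ imitates $G_i$ on pairs of $H_i$. An oracle that is asked a pair again repeats its answer. The oracle $S_K$ simply returns $G_K(e)$. It is the only oracle whose rules depend on the case.

For $i<K$, the oracle $S_i$ makes each vertex of $V_{i+1}$ noisy independently with probability $1/3$. It never draws the keys 0 and 1. It views $A_i$ as a multigraph in which all of $P_i$ is merged into one non-noisy vertex, the *root*. It keeps a forest $T$ in this multigraph, initially empty. On a new pair $e$ it acts as follows.

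1. If $e\notin A_i$, answer 0.
2. Otherwise, if $T+e$ is a forest, add $e$ to $T$ and answer with a fair coin.
3. Otherwise $T+e$ has a unique cycle $Z$. Inspect the vertices of $Z$ one at a time, stopping at the first noisy one.
   - **(a)** If a noisy vertex is found, add $e$ to $T$, delete from $T$ an edge of $Z$ at that vertex, and answer with a fair coin.
   - **(b)** If none is found, ask $S_{i+1}$ all pairs of $Z\cap H_{i+1}$. Answer $e$ so that the XOR of the answers of $S_i$ on $Z$ equals the XOR of the bits received.

Call an edge of $A_i$ *clean* if neither end is noisy, and call a cycle clean if all its edges are. A clean edge never leaves $T$, and it fails to enter $T$ only in step 3(b). So the clean edges of $T$ always form a spanning forest of the clean edges asked so far. In particular, **step 3(b) occurs exactly when $e$ closes a clean cycle with pairs asked earlier.**

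**Lemma 2.** *Fix the weights and the case. For any adaptive sequence of questions, the answers of $S_i$ have the same joint distribution as the answers read from a sample of $G_i$.*

*Proof.* Use downward induction on $i$; the claim is trivial for $i=K$. By the induction hypothesis we may replace $S_{i+1}$ by a sample of $G_{i+1}$. Condition on this sample and on the noisy set at level $i$. We find the distribution of $G_i(e)$, for a new pair $e\in A_i$, given the earlier answers.

- If $e$ has a noisy end, then $G_i(e)$ is a fair bit by definition.
- If $e$ closes a clean cycle, then the keys in (1) cancel around $Z$. So $G_i(e)$ is the value given in step 3(b).
- Otherwise $e$ is clean and joins two components of the graph of earlier clean edges. One of these components avoids the root. Flipping all keys in it preserves their distribution, changes no earlier answer, and flips $G_i(e)$. So $G_i(e)$ is a fair bit.

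In each case this is how $S_i$ answers. ∎

Now fix a deterministic algorithm that makes $Q=\lfloor n^{2-\delta}\rfloor$ distinct queries $e_1,\dots,e_Q$. Answer $e_t$ with 0 if $e_t\notin H_1$, and pass it to $S_1$ otherwise. By Lemma 2 this exactly simulates a run on $G_1$.

Let $F_i^t$ be the set of pairs that $S_i$ is asked during the first $t$ queries, and let $F_i=F_i^Q$. The cycles used in step 3(b) are the fundamental cycles of the clean spanning forest, so they generate all clean cycles among the asked pairs. Therefore
$$F_1^t=\{e_1,\dots,e_t\}\cap H_1,\qquad F_{i+1}^t=\{e\in H_{i+1}: e\text{ lies on a clean cycle of }F_i^t\cap A_i\},\tag{2}$$
where the cycles are taken with $P_i$ merged.

**Lemma 3.** *For $i<K$,* $\ \mathbb E|F_{i+1}|\le 3\,\mathbb E\big[\,|F_i\cap M_i|+\nu(F_i\cap H_{i+1})\,\big]$.

*Proof.* Let $r$ be the number of times $S_i$ reaches step 3. Each time, the cycle rank of the asked part of the merged multigraph $A_i$ grows by one. Deleting an edge of $M_i$ lowers that rank by at most one. So $r\le|F_i\cap M_i|+\nu(F_i\cap H_{i+1})$.

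Let $W$ be the set of non-noisy vertices of $V_{i+1}$ that $S_i$ inspects. A vertex of $V_{i+1}$ inspected for the first time is noisy with probability $1/3$, independently of the past. At most $r$ noisy vertices are found, so $\mathbb E|W|\le 2\,\mathbb E r$.

Every pair in $F_{i+1}$ is either one of the $r$ pairs that led to step 3, or an edge of $T$ with both ends in $W$. Edges of the second kind never leave $T$, so they form a forest on $W$. Hence $|F_{i+1}|\le r+|W|$. ∎

## 4. Few cycles are found

**Lemma 4.** *For $i<K$ and every constant integer $k\ge1$,*
$$\mathbb E|F_i\cap M_i|\le\frac{\ln n}{d_i}\,\mathbb E|F_i|,$$
$$\mathbb E\,\nu(F_i\cap H_{i+1})\le\Big(\frac{d_{i+1}}{d_i}\Big)^k\,\mathbb E|F_i|+O\Big(\frac{d_i^{\,k}}{n}\Big)\,\mathbb E\big[1+|F_1|+|F_i|^2\big].$$

*Proof.* In this proof, cycles are ordinary cycles, with no vertices merged. Call the pairs in $F_i^t\setminus F_i^{t-1}$ *new* at time $t$. We first make two observations.

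**(A) New pairs have fresh weights.** Condition on the set $H_i$, on all weights outside $H_i$, and on the noisy sets and coins of all oracles. This fixes $H_1$ and $A_1,\dots,A_{i-1}$. The weights in $H_i$ remain independent and uniform in $[0,d_i]$, and the run uses such a weight only after its pair reaches $S_i$.

So the weights of the pairs in $F_i^{t-1}$ determine $e_1,\dots,e_t$. By (2) they also determine $F_i^t$. Given all this, the weights of the new pairs are still independent and uniform in $[0,d_i]$.

In particular, each new pair is light with probability $(\ln n)/d_i$. This proves the first inequality.

**(B) A cycle in $F_i^t$ that avoids $e_t$ already lies in $F_i^{t-1}$.** This is clear at level 1. Suppose it holds at level $j$, and let $Z\subseteq F_{j+1}^t$ be a cycle avoiding $e_t$. Then $Z\subseteq F_j^t$, so $Z\subseteq F_j^{t-1}$. By (2), the pairs of $Z$ lie in $H_{j+1}$ and are clean at level $j$. Merging $P_j$ does not affect $Z$, so (2) gives $Z\subseteq F_{j+1}^{t-1}$.

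By (B), $\nu(F_i^t\cap H_{i+1})$ grows by at most one at time $t$. It grows only if $e_t$ lies on a cycle of $F_i^t\cap H_{i+1}$.

Whenever $F_i^t$ has a cycle through $e_t$, choose one, $Z_t$, by a fixed rule, and let $N_t$ be its set of new pairs. Every other cycle $Z\subseteq F_i^t$ through $e_t$ also contains $N_t$. Indeed, $Z\,\triangle\,Z_t$ is a union of cycles avoiding $e_t$, so by (B) it has no new pair. Thus the rank grows at time $t$ only if $Z_t$ exists and $N_t\subseteq H_{i+1}$. We count these times in two groups.

*Times with $|N_t|\ge k$.* By (A), $N_t\subseteq H_{i+1}$ has conditional probability at most $(d_{i+1}/d_i)^k$. There are at most $|F_i|$ times at which $Z_t$ exists, because then $e_t\in F_i$. This gives the first term.

*Times with $|N_t|<k$.* Call a pair *risky* at time $t$ if, together with at most $k-1$ pairs of $F_1^{t-1}\cap H_i$, it forms either

- a cycle, or
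- a path whose two ends are both incident to pairs of $F_i^{t-1}$.

If $|N_t|<k$, then $e_t$ lies in $H_i$ and is risky. To see this, take $Z_t$ itself if $N_t=Z_t$, and otherwise take the maximal arc of new pairs in $Z_t$ that contains $e_t$.

Now drop the conditioning in (A). The weight of $e_t$ is independent of the earlier run and of the weights of earlier queries. So each risky query lies in $H_i$ with conditional probability at most $d_i/n$. The expected number of times in this group is therefore at most $(d_i/n)\,\mathbb E R$, where $R$ is the number of pairs that are ever risky.

A risky pair of the first kind is specified by a walk in $H_i$ of length less than $k$, starting at an endpoint of a pair of $F_1$. One of the second kind is specified by two walks in $H_i$ of total length less than $k$, each starting at an endpoint of a pair of $F_i$. By the Chernoff bound, all degrees in $H_i$ are at most $2d_i$, except with probability $n^{-\omega(1)}$. Since $R\le n^2$ always,
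$$\mathbb E R=O(d_i^{\,k-1})\,\mathbb E\big[1+|F_1|+|F_i|^2\big].$$
This gives the second term. ∎

## 5. Proof of Theorem 1

Let $q_i=\mathbb E|F_i|$ in case NO. The variable $|F_1|$ is binomial with mean $Qd_1/n\le n^{1-2\sigma}$. So $|F_i|\le|F_1|\le 2n^{1-2\sigma}$, except with probability $n^{-\omega(1)}$. This gives
$$\mathbb E\big[1+|F_1|+|F_i|^2\big]=O(n^{1-2\sigma})\,(q_i+1).$$

Apply Lemmas 3 and 4 with $k=i$. Our choice $d_i=n^{\sigma/i}$ gives $(d_{i+1}/d_i)^i=1/d_{i+1}$ and $d_i^{\,i}=n^\sigma$. Hence
$$q_{i+1}=O\Big(\frac{q_i\ln n}{d_i}+\frac{q_i}{d_{i+1}}+\frac{q_i+1}{n^{\sigma}}\Big)=O\Big(\frac{q_i+1}{d_{i+1}}\Big).$$
By the choice of $K$ we have $d_2d_3\cdots d_K\ge n$. Therefore
$$q_K=O\Big(\frac{q_1}{d_2\cdots d_K}+\frac1{d_K}\Big)=o(1).$$

Run the two cases with the same weights, noisy sets and coins. The runs coincide unless $S_K$ is asked a pair, which has probability at most $q_K$. By Lemma 2, the algorithm's output distributions on $G_1$ in the two cases are thus at total variation distance $o(1)$. This bound is uniform over deterministic algorithms, so by averaging it holds for randomized ones. It also covers algorithms making fewer than $Q$ distinct queries, by padding.

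Suppose such an algorithm estimated $\mu$ within $\varepsilon n$ with probability at least $2/3$. By Lemma 1, its output would exceed $(c+\frac32\varepsilon)n$ with probability at least $\frac23-o(1)$ in case YES, and at most $\frac13+o(1)$ in case NO. This is a contradiction. ∎

The same argument rules out any constant success probability above $1/2$. By truncation, the bound $\Omega(n^{2-\delta})$ therefore also holds for the expected number of queries.

## 6. Complements

### 6.1 Related problems

**Bipartite graphs.** Take two copies $v',v''$ of each vertex, and join $u'$ to $v''$ whenever $uv\in G_1$. This doubles both the cover and the matching in Lemma 1. A query to the new graph costs at most one query to $G_1$. So the lower bound holds for bipartite graphs with known sides.

**Earth mover's distance.** As in [ABRR25], put adjacent vertices of this bipartite graph at distance $1/2$, and all other distinct vertices at distance 1. This is a scaled $(1,2)$-metric. Some optimal transport between the uniform distributions on the two sides is a bijection, so its cost is $1-\mu/(2n)$. Estimating this cost within a small enough constant thus needs $\Omega(n^{2-\delta})$ distance queries.

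**Adjacency lists.** We use a variant of the reduction in [Beh21]. Add a copy $v'$ of each vertex $v$, and attach a private leaf to each copy. For each pair $uv$, use the edges $uv,u'v'$ if $uv\in G$, and the edges $uv',u'v$ otherwise. The new graph has matching size $n+\mu(G)$. Its degrees are known, and each entry of its adjacency lists costs at most one pair query to $G$. So Theorem 1 implies the main theorem of [BRR24].

### 6.2 A larger value of ε

The parameters in Section 2 give $1/\varepsilon$ doubly exponential in $1/\delta$, while the proof in [ABRR25] uses $\varepsilon=(\delta/10)^{300/\delta^2}$. Retuning the exponents removes this difference.

**Proposition 2.** *For $0<\delta\le1$, Theorem 1 holds with $\varepsilon=(\delta/8)^{120/\delta^2}$.*

*Proof.* Let $\theta(x)=\min\{x,\,1+\delta/2-x\}$. Start from $\sigma_1=\delta/16$ and $x_1=\delta/2$. While $x_i\le1$, set
$$k_i=\Big\lfloor\frac{\theta(x_i)}{\sigma_i}\Big\rfloor-1\ \ge 7,\qquad \sigma_{i+1}=\frac{k_i\,\sigma_i}{k_i+1},\qquad x_{i+1}=x_i+\sigma_{i+1}.$$
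Let $K$ be the first index with $x_K>1$, and use $d_i=n^{\sigma_i}$ in the construction.

*The size of $K$.* Put $y_j=1+\delta/4-x_j$, which lies in $[\delta/8,1]$. For $x\in[x_i,x_{i+1}]$,
$$k_i\sigma_{i+1}\ge(k_i-1)\sigma_i\ge\theta(x_i)-3\sigma_1\ge\theta(x)-\delta/4 .$$
Since $1/k_i=(x_{i+1}-x_i)/(k_i\sigma_{i+1})$, it follows that
$$\ln\frac{\sigma_1}{\sigma_j}\le\sum_{i<j}\frac1{k_i}\le\int_{x_1}^{x_j}\Big(\frac1{x-\delta/4}+\frac1{1+\delta/4-x}\Big)dx\le\ln\frac4{\delta y_j}.$$
So $\sigma_j\ge\delta^2y_j/64$, and hence $y_{j-1}=y_j+\sigma_j\ge(1+\delta^2/64)\,y_j$. The process therefore stops with $K\le66\,\delta^{-2}\ln(8/\delta)$. This gives $6^{-K}\ge(\delta/8)^{120/\delta^2}$.

*No pair reaches $S_K$.* We show by induction that whp $|F_i|\le n^{1-x_i}(\ln n)^{O(1)}$. For $i=1$ this is Markov's inequality.

For the inductive step, let $\tau\le Q$ be the last time at which $F_1^\tau$ and $F_i^\tau$ both satisfy their bounds. Then $\tau=Q$ whp. Lemmas 3 and 4 hold with every $F_j$ replaced by $F_j^\tau$, for two reasons.

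- By (2), whether $t\le\tau$ is determined before $S_i$ inspects any vertex at time $t$, and before the new weights in (A) are exposed.
- Risky queries can be counted over all $t\le\tau+1$. This condition is determined before the weight of $e_t$ is exposed, and riskiness at these times involves only $F_1^\tau$ and $F_i^\tau$.

Take $k=k_i$. Up to logarithmic factors, $\mathbb E|F_{i+1}^\tau|$ is then at most a sum of four powers of $n$, with exponents
$$1-x_i-\sigma_i,\qquad 1-x_i-k_i(\sigma_i-\sigma_{i+1}),\qquad k_i\sigma_i-\delta/2,\qquad k_i\sigma_i+1-2x_i .$$
Each exponent is at most $1-x_{i+1}$, because $k_i(\sigma_i-\sigma_{i+1})=\sigma_{i+1}$ and $(k_i+1)\sigma_i\le\theta(x_i)$. Markov's inequality completes the step.

Since $x_K>1$, the set $F_K$ is empty whp. We conclude as in Section 5. ∎
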